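\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\GG{{\mathbb G}}
\def\J{{\mathcal J}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\ZZ{{\mathcal Z}}
\def\Qsym{{\mathit{Qsym}}}
\def\NC{{\mathit{NC}}}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Cat}{Cat}

\title[Super-harmonics of classical type]{Catalan paths, antiperiodic quasi-symmetric
functions and super-harmonic spaces of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The quotient of $\Q[x_1,\ldots,x_n]$ by the quasi-symmetric polynomials without constant
term has Catalan dimension, and is the cohomology ring of the Coxeter flag variety of
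type $A$. We find the corresponding presentations in types $B$, $C$ and $D$. They use
quasi-symmetric functions of an infinite alphabet that changes sign when it is shifted.
Each ring has an explicit basis indexed by lattice paths, counted by the Catalan number
of its type. We also show that polynomials alone generate the cohomology of a Coxeter
flag variety only in type $A$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\Qsym$ be Gessel's ring of quasi-symmetric functions \cite{Ges}, and let $\J_n$ be
the ideal of $\Q[x_1,\ldots,x_n]$ generated by the quasi-symmetric polynomials without
constant term. The quotient $R_n$, whose dual is the space of super-harmonics, was
introduced by Aval and N.~Bergeron \cite{AB}. They attached a function $G_\alpha$ to each
lattice path $\alpha$, deduced that $\dim R_n$ is at most the Catalan number $C_n$, and
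asked for generalizations. Equality was proved in \cite{ABB}.

The classical coinvariant ring exists for every Weyl group $W$. It has dimension $|W|$,
and by Borel's theorem \cite{Bor} it is the cohomology ring of the flag variety. Every
$W$ also has a Catalan number, for instance
 $$\Cat(B_n)=\binom{2n}{n},\qquad \Cat(D_n)=\binom{2n}{n}-\binom{2n-2}{n-1}.$$
One therefore looks for a ring of dimension $\Cat(W)$ built from quasi-symmetric
functions. The type $B$ quotients studied in \cite{Aval,AvB} have other dimensions.

It is now known what this ring should be. Fix a Coxeter element $c$ of $W$, and let
$\NC$ be the interval $[e,c]$ of the absolute order. Its $\Cat(W)$ elements are the
noncrossing partitions; see \cite{Rei,BW,AR} for the classical types. Let $W$ act on the
linear forms of $\Q[t]=\Q[t_1,\ldots,t_n]$, and write $\rho_s$ for a root of the
reflection $s$. Put
\begin{equation}\label{GKM}
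 \ZZ(W)=\big\{f\colon \NC\to\Q[t]\ :\ f(w)\equiv f(sw) \bmod \rho_s
 \text{ if } w,sw\in \NC\big\}
\end{equation}
and $R(W)=\ZZ(W)/\langle t_1,\ldots,t_n\rangle$. Since Coxeter elements are conjugate,
these rings do not depend on $c$ up to isomorphism. N.~Bergeron, Gagnon, Spink and
Tewari \cite{BGST} constructed the {\sl Coxeter flag variety} of $W$, and proved that
$\ZZ(W)$ and $R(W)$ are its equivariant and ordinary cohomology rings. In type $A$ there
is a Borel presentation $R(A_{n-1})\cong R_n$ \cite{BG,EQ,QFl,BGST}. To our knowledge,
no such presentation was known for the other families. We give one for each of them.

Let $P_n=\Q[x_1,\ldots,x_n]\otimes\Qsym$. We write its elements as
$F(x_1,\ldots,x_n;X)$, where $X$ is an infinite ordered alphabet. Commas denote
concatenation of alphabets, and $-X$ is obtained by changing the sign of every letter.
With $F$ running over $\Qsym$, define the ideals
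\begin{align*}
 \I_n^B&=\big\langle F(X)-F(x_1,\ldots,x_n,-X)\big\rangle,\\
 \I_n^D&=\big\langle F(X)-F(x_1,\ldots,x_{n-1},-X,x_n)\big\rangle.
\end{align*}
The first one says that $X=(x_1,x_2,\ldots)$ is antiperiodic, with $x_{i+n}=-x_i$. For
$\alpha\in\N^n$, the function $G_\alpha$ of \cite{AB} is naturally an element of $P_n$,
of degree $|\alpha|=\sum\alpha_i$. Let $P_n^{>n}$ be the span of the homogeneous
elements of degree greater than $n$.

\begin{thm}\label{B}
There is an isomorphism of graded rings
 $$R(B_n)=R(C_n)\ \cong\ P_n\big/\big(\I_n^B+P_n^{>n}\big).$$
A basis is given by the $G_\alpha$ with $\alpha\in\N^n$ and $|\alpha|\le n$, that is, by
the lattice paths in an $n\times n$ square. If \eqref{GKM} is formed with the roots of
$B_n$, both statements hold over $\Z$.
\end{thm}

In type $D$ there are further relations in the top degree, as the Pfaffian invariant
$x_1\cdots x_n$ leads one to expect. For $F\in P_n$ and $1\le i<n$, let
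$\Theta_iF\in\Q[y_1,\ldots,y_n]$ be the divided difference
$(F-F|_{x_i\leftrightarrow x_n})/(x_i-x_n)$, evaluated at
 $$(x_1,\ldots,x_n)=(y_1,\ldots,y_i,\,-y_{i+2},\ldots,-y_n,\,-y_{i+1}),\qquad
   X=(y_1,\ldots,y_i).$$
Let also
 $$\iota F=F(x_1,\ldots,x_{n-1},-x_n;\ X,-x_n).$$
We denote by $\K_n$ the span of the homogeneous $F$ of positive degree such that
$\Theta_iF$ and $\Theta_i\iota F$ lie in $\J_n$ for all $i$. Call $\alpha\in\N^m$ a
{\sl Dyck path} if $|\alpha|=m$ and $\alpha_1+\cdots+\alpha_j\le j$ for all $j$. As
usual, $M_2(X)$ is the sum of the squares of the letters.

\begin{thm}\label{D}
Let $n\ge2$. The space $\K_n$ contains $\I_n^D$, agrees with it in degrees less than
$n$, and exceeds it by $C_{n-1}$ dimensions in degree $n$. There is an isomorphism of
graded rings
 $$R(D_n)\ \cong\ P_n\big/\big(\K_n+\langle M_2(X)+x_n^2\rangle+P_n^{>n}\big).$$
With $\alpha$ running over $\N^{n-1}$, a basis is given by
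 $$\{G_\alpha: |\alpha|\le n\}\ \cup\
   \{x_nG_\alpha: |\alpha|\le n-1,\ \alpha\text{ is not a Dyck path}\}.$$
\end{thm}

In both theorems the basis lifts to a basis of $\ZZ(W)$ over $\Q[t]$. The variable $x_i$
corresponds to the function $w\mapsto w(t_i)$. These functions define {\sl Borel's map}
$\Q[x_1,\ldots,x_n]\to R(W)$ for every $W$. Our last result shows that some additional
generators are unavoidable.

\begin{thm}\label{onlyA}
For an irreducible Weyl group $W$, Borel's map onto $R(W)$ is surjective if and only if
$W$ is of type $A$.
\end{thm}

The kernel of Borel's map in type $B$, and the missing generators, are determined in
Corollary~\ref{split}. We do not give presentations for the exceptional types.

The new ingredient is an equation in a free group, attached to each noncrossing
partition. Its solution is the value of the alphabet $X$ at that partition. The other
tools come from earlier work. Adjoining an infinite alphabet in the classical types is
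an idea of Billey and Haiman \cite{BH} for Schubert polynomials, and $P_n$ is a subring
of the back stable quasi-symmetric functions of \cite{NT}. Our independence proofs use
the trimming operators of Nadeau, Spink and Tewari \cite{NST}, whose equivariant form in
type $A$ is in \cite{EQ}.

Section 2 collects definitions and elementary lemmas. In Section 3 we construct a map
from $P_n$ to $\ZZ(W)$. Theorems \ref{B}, \ref{D} and \ref{onlyA} are proved in Sections
4, 5 and 6. We work directly with \eqref{GKM}, and use no geometry.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic definitions}

The ground ring $\Bbbk$ is $\Z$ in type $B$ and $\Q$ otherwise. We write $V_{[d]}$ for
the component of degree $d$ of a graded module $V$. For a composition $\gamma$ with
$\ell(\gamma)$ parts, $M_\gamma$ and $F_\gamma$ are the monomial and fundamental
quasi-symmetric functions.

Let $Z_1,Z_2,\ldots$ be noncommuting variables, and put
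$Z_\gamma=Z_{\gamma_1}Z_{\gamma_2}\cdots$. For a commutative ring $S$, we encode a ring
homomorphism $\chi\colon\Qsym\to S$ by the series $u=\sum\chi(M_\gamma)Z_\gamma$, and we
write $F(u)$ for $\chi(F)$. These series form a group $\GG(S)$ under multiplication,
because $\Qsym$ is a Hopf algebra \cite{MR}. If $\Q\subseteq S$, they are the
exponentials of the primitive series for the coproduct
$Z_k\mapsto\sum Z_i\otimes Z_{k-i}$, where $Z_0=1$. The alphabet $(a_1,\ldots,a_m)$
corresponds to $g(a_1)\cdots g(a_m)$, where
 $$g(a)=1+aZ_1+a^2Z_2+\cdots.$$
Let $u\mapsto\bar u$ be the $S$-linear automorphism $Z_k\mapsto(-1)^kZ_k$, and let
$U=\sum M_\gamma(X)Z_\gamma$. The ideals $\I_n^B$ and $\I_n^D$ are generated by the
coefficients of the respective equations
\begin{equation}\label{rel}
 U=g(x_1)\cdots g(x_n)\,\bar U,\qquad\qquad U=g(x_1)\cdots g(x_{n-1})\,\bar U\,g(x_n).
\end{equation}

We recall the definition of $G_\alpha$ from \cite{AB}. Trailing zeros of $\alpha$ are
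ignored. If $\alpha$ is a composition, then $G_\alpha=F_\alpha(X)$. Otherwise write
$\alpha=\nu\,0\,a\,\gamma$, where $a>0$, $\gamma$ is a composition, and the displayed
zero is in position $k$. Then
\begin{equation}\label{recG}
 G_\alpha=G_{\nu\,a\,\gamma}-x_k\,G_{\nu\,(a-1)\,\gamma}.
\end{equation}
Say that $\alpha$ {\sl reaches level $1$} if $\alpha_1+\cdots+\alpha_j>j$ for some $j$.
We need two facts from Section 3 of \cite{AB}. If $\alpha$ reaches level $1$, then so do
both indices on the right of \eqref{recG}. For $\alpha\in\N^m$, the specialization
$X=(x_1,\ldots,x_m)$ sends $G_\alpha$ to $x^\alpha$ plus lexicographically smaller
monomials. Hence it sends these $G_\alpha$ to a basis of $\Z[x_1,\ldots,x_m]$.

It is convenient to read Catalan paths backwards, so we let
 $$\C_m=\{\beta\in\N^m:\ \beta_j+\cdots+\beta_m\le m-j\text{ for all }j\}.$$
This set has $C_m$ elements. For $m\ge1$ and $d\le m$, the number with $|\beta|=d$ is
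the ballot number $\frac{m-d}{m+d}\binom{m+d}{d}$. Let $\F_m\subseteq P_m$ be the span
of the $x^\beta F_\gamma(X)$ with $\beta\in\C_m$. Let $\F'_m$ be the span of those for
which $\gamma$ has a part greater than $1$.

\begin{lem}\label{G}
Let $m\ge1$, and let $\alpha$ run over $\N^m$.
\begin{enumerate}
\item The specialization $\F_m\to\Bbbk[x_1,\ldots,x_m]$ is onto. Its kernel is zero in
degrees at most $m$, and has rank $C_m$ in degree $m+1$.
\item For $d\le m$, the $G_\alpha$ with $|\alpha|=d$ form a basis of $(\F_m)_{[d]}$.
\item Over $\Q$, the $G_\alpha$ with $|\alpha|=m+1$ form a basis of $(\F'_m)_{[m+1]}$.
Those with $|\alpha|=m$ and $\alpha$ not a Dyck path form a basis of $(\F'_m)_{[m]}$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding $1$ to any entry of an element of $\C_{m-1}$ gives an element of $\C_m$. By
\eqref{recG} and induction on $m$, each $G_\alpha$ is therefore an integer combination
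of terms $x^\beta F_\gamma$ with $\beta\in\C_m$ and $|\beta|+\ell(\gamma)\le m$. In
particular $G_\alpha\in\F_m$, and the specialization is onto. If $\alpha$ reaches level
$1$, the same induction gives $G_\alpha\in\F'_m$.

The Hilbert series of $\Qsym$ is $(1-q)/(1-2q)$. The coefficient of $q^d$ in
$(1-2q)/(1-q)^{m+1}$ is $\frac{m-d}{m+d}\binom{m+d}{d}$, which equals $-C_m$ for
$d=m+1$. So the Hilbert series of $\F_m$ is
 $$(1-q)^{-m}+C_mq^{m+1}+O(q^{m+2}).$$
This proves (1) and (2). In every degree $d\ge m$, the codimension of $\F'_m$ in $\F_m$
is $C_m$. The paths listed in (3) reach level $1$, and there are $C_m$ Dyck paths, so
(3) follows by counting.
\end{proof}

The trimming operator \cite{NST} $T_i$, for $1\le i<m$, sends a polynomial $f$ in $m$
variables to the polynomial in $m-1$ variables
 $$T_if=\frac{f(x_1,\ldots,x_i,0,x_{i+1},\ldots,x_{m-1})
   -f(x_1,\ldots,x_{i-1},0,x_i,\ldots,x_{m-1})}{x_i}.$$
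For $\beta\in\C_m$, the composite $T_\beta=T_1^{\beta_1}T_2^{\beta_2}\cdots$ is defined
on polynomials in $m$ variables. We order $\C_m$ by comparing the last entries in which
two elements differ. The {\sl leading term} of a nonzero sum
$\sum_{\beta\in\C_m}x^\beta c_\beta$ is taken in this order. The coefficients $c_\beta$
may lie in any module, and the $T_i$ treat them as constants. The next lemma is
essentially contained in \cite{NST}.

\begin{lem}\label{T} \
\begin{enumerate}
\item If $f=\sum_{\beta\in\C_m}x^\beta c_\beta$ has leading term $x^\beta c_\beta$, then
$T_\beta f=c_\beta$.
\item We have $T_i\J_m\subseteq\J_{m-1}$. A form $f$ of degree $d$ lies in $\J_m$ if and
only if $T_\beta f=0$ for all $\beta\in\C_m$ with $|\beta|=d$.
\item Let $\alpha$ and $\gamma$ be compositions of $d$, where $0<d<m$. Then
$\alpha\in\C_m$ and $T_\alpha F_\gamma(x_1,\ldots,x_{\ell(\alpha)})=\delta_{\alpha\gamma}$.
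\end{enumerate}
\end{lem}

\begin{proof}
On a monomial in $x_1,\ldots,x_i$, the operator $T_i$ lowers the exponent of $x_i$, and
gives $0$ if that exponent is $0$. This proves (1).

If $F$ is quasi-symmetric, then $T_i(Ff)=F\,T_if$, so $T_i\J_m\subseteq\J_{m-1}$. By
Lemma~\ref{G}(1), the $x^\beta$ with $\beta\in\C_m$ span the quotient by $\J_m$. Now (2)
follows from (1).

For (3), observe that $T_j$ kills $F_\gamma(x_1,\ldots,x_k)$ unless $j=k$. The operator
$T_k$ lowers the last part of $\gamma$ by one if that part exceeds $1$. Otherwise it
deletes that part and replaces $k$ by $k-1$. The claim follows by iteration.
\end{proof}

We turn to noncrossing partitions, for which we refer to \cite{BW}. Let $\Mov(w)$ be the
image of $w-1$. The roots of a shortest factorization of $w$ into reflections form a
basis of $\Mov(w)$. The order $\le$ is the prefix order on shortest factorizations, and
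any one factor can be moved to either end by conjugating the others. The set $\NC$
contains all reflections, and on $\NC$ we have $w\le w'$ if and only if
$\Mov(w)\subseteq\Mov(w')$.

For $b\in\NC$, let $\ZZ(b)$ be defined as in \eqref{GKM}, with $[e,b]$ in place of $\NC$
and $\Bbbk$ in place of $\Q$. We call its elements {\sl classes}.

\begin{lem}\label{del}
Let $r\le b$ be a reflection. If $w\le br$, then $w$ and $wr$ lie in $[e,b]$. The formula
 $$(\partial_rf)(w)=\frac{f(wr)-f(w)}{w(\rho_r)}$$
defines a $\Bbbk[t]$-linear map $\partial_r\colon\ZZ(b)\to\ZZ(br)$.
\end{lem}

\begin{proof}
The first claim follows by moving $r$ inside a shortest factorization of $b$. The
quotient is a polynomial because $wr=(wrw^{-1})w$. Suppose that $w$ and $sw$ lie in
$[e,br]$. The numerators at $w$ and $sw$ are congruent modulo $\rho_s$, and so are the
denominators. The space $\Mov(br)$ contains $\rho_s$, is stable under $w$, and does not
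contain $\rho_r$. So the denominators are nonzero in the domain
$\Bbbk[t]/\langle\rho_s\rangle$, and the quotients are congruent.
\end{proof}

A {\sl functional of degree $d$} is a composite of $d$ operators $\partial_r$, followed
by evaluation at $e$. It sends a class of degree $d$ to an element of $\Bbbk$. Changing
the signs of the roots changes it only by a sign.

\begin{lem}\label{count}
Let $f_1,\ldots,f_N\in\ZZ(W)$ be homogeneous, where $N=|\NC|$. For each $d$, form the
matrix of values of all functionals of degree $d$ on the $f_j$ of degree $d$, with one
column for each $f_j$. Suppose that the columns are independent over every field that is
a $\Bbbk$-algebra. Then the $f_j$ form a basis of $\ZZ(W)$ over $\Bbbk[t]$, and their
images form a basis of $R(W)$.
\end{lem}

\begin{proof}
Each matrix has a left inverse over $\Bbbk$. So there are $\Bbbk[t]$-linear maps
$\lambda_j\colon\ZZ(W)\to\Bbbk[t]$, lowering degrees by $\deg f_j$, with
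$\lambda_j(f_k)=\delta_{jk}$ whenever $\deg f_k\le\deg f_j$. The matrix
$(\lambda_j(f_k))$ is unitriangular. Hence the $f_j$ freely generate a direct summand of
rank $N$. A complement has rank $0$ and lies in $\Bbbk[t]^N$, so it is zero.
\end{proof}

In the classical types, $W$ consists of signed permutations, with $w(t_i)=t_{w(i)}$ and
$t_{-i}=-t_i$. We write $(i,j)$ for the reflection exchanging $i$ with $j$ and $-i$ with
$-j$. Let $\Gamma$ be the free group with one generator $[\lambda]$ for each nonzero
integral linear form $\lambda$, and put $[0]=1$. It has an involution
$\overline{[\lambda]}=[-\lambda]$. We map $\Gamma$ to $\GG(\Bbbk[t])$ by
$[\lambda]\mapsto g(\lambda)$, which respects the involutions.

Let $a=(a_1,\ldots,a_m)$ be signed letters with distinct absolute values. The {\sl cycle
of $a$} is the signed permutation $b$ given by $a_{k+1}\mapsto a_k$ and
$a_1\mapsto a_m$. The elements below $b$ correspond to the noncrossing set partitions of
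the list $a$, each block being permuted by its own cycle \cite{Bia}. For $w\le b$, put
\begin{equation}\label{yL}
 y_k=t_{w(a_k)},\qquad\qquad L_k=[y_k]\,[t_{a_k}]^{-1}\in\Gamma.
\end{equation}
The following lemma restates what we need of the type $A$ theory of \cite{EQ}.

\begin{lem}\label{A} \
\begin{enumerate}
\item For every $w\le b$, we have $L_1L_2\cdots L_m=1$.
\item For each $\beta\in\C_m$, some functional on $\ZZ(b)$ sends the class of every
polynomial $\Psi(y,t)$ of degree $|\beta|$ to $\pm T_\beta\Psi(y,0)$. In particular, if
$\Psi$ is homogeneous and its class is zero, then $\Psi(y,0)\in\J_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Some block of $w$ is an interval of the list, and the product of the $L_k$ over that
block telescopes to $1$. Removing the block, we get (1) by induction.

For (2), let $r=(a_i,a_{i+1})$. Then $br$ is the cycle of the list with $a_i$ removed.
Let $y'$ be the $i$th variable for this shorter list. For $w\le br$, the pair
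$(y_i,y_{i+1})$ equals $(t_{a_i},y')$ at $w$ and $(y',t_{a_i})$ at $wr$. Also
$w(\rho_r)=\pm(y'-t_{a_i})$. So $\partial_r$ sends polynomials to polynomials, and acts
as $\pm T_i$ at $t=0$. Iterate this, and use Lemma~\ref{T}(2) for the last assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classes $\varphi(F)$}

In this section $W$ is $B_n$ or $D_n$. Put $h=n$ in type $B$ and $h=n-1$ in type $D$. We
use the Coxeter element with $c(i+1)=i$ for $1\le i<h$ and $c(1)=-h$, and with $c(n)=-n$
in type $D$. For $w\in\NC$, let $x_i=x_i(w)=t_{w(i)}$ and
 $$\omega=[x_1][t_1]^{-1}\cdots[x_h][t_h]^{-1},\qquad
   v=\begin{cases}1&\text{in type }B,\\ [x_n][t_n]^{-1}&\text{in type }D.\end{cases}$$
The {\sl equation of $w$} is
\begin{equation}\label{eq}
 u=\omega\,\bar u\,v.
\end{equation}
Read in $\GG$, with the $x_i$ as variables and $t=0$, it becomes \eqref{rel}.

We call a reflection {\sl special} if it is of the form $(i,-i)$ in type $B$, or
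$(i,\pm n)$ with $i<n$ in type $D$. If $r$ is special, then $cr$ is the cycle of the
list
\begin{align*}
 &(1,\ldots,i-1,\,-i,\ldots,-n)&&\text{for }r=(i,-i),\\
 &(1,\ldots,i-1,\,\pm n,\,-i,\ldots,-h)&&\text{for }r=(i,\pm n).
\end{align*}
We use the notation \eqref{yL} for this list, and abbreviate $L_1\cdots L_{i-1}$ to
$L_{<i}$, and so on.

\begin{lem}\label{exist}
Every element of $\NC$ is of the form $w$ or $wr$, with $r$ special and $w\le cr$. The
equations of $w$ and $wr$ have the following respective solutions in $\Gamma$:
\begin{align*}
 &L_{<i}\quad\text{and}\quad L_{<i}\,[y_i]&&\text{for }r=(i,-i),\\
 &L_{\le i}\quad\text{and}\quad L_{\le i}&&\text{for }r=(i,n),\\
 &L_{\le i}\,v(w)\quad\text{and}\quad L_{\le i}\,v(wr)&&\text{for }r=(i,-n).
\end{align*}
\end{lem}

\begin{proof}
The reflections that are not special generate a subgroup which does not contain $c$. So
for $w'\in\NC$, a special reflection $r$ occurs in a shortest factorization of $w'$ or
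of $w'^{-1}c$. In the first case $w'r\le cr$, and in the second $w'\le cr$.

By Lemma~\ref{A}, every cyclic rotation of $\bar L_1\cdots\bar L_n$ equals $1$. For
$r=(i,-i)$ we have
 $$\omega(w)=L_{<i}\,\bar L_{\ge i},\qquad
   \omega(wr)=L_{<i}\,[y_i][-y_i]^{-1}\,\bar L_{\ge i},$$
and both equations follow from $\bar L_{\ge i}\bar L_{<i}=1$. For $r=(i,n)$ we have
\begin{align*}
 \omega(w)&=L_{<i}\,\bar L_{>i},& v(w)&=L_i,\\
 \omega(wr)&=L_{<i}\,[y_i][-y_{i+1}]^{-1}\,\bar L_{>i},&
 v(wr)&=[-y_{i+1}][y_i]^{-1}L_i,
\end{align*}
and both equations follow from $\bar L_{>i}\bar L_{\le i}=1$. For $r=(i,-n)$, the same
four formulas hold with $\bar v$ in place of $v$. Thus $u_0=L_{\le i}$ satisfies
$u_0=\omega\bar u_0\bar v$, which means that $u_0v$ satisfies \eqref{eq}.
\end{proof}

For a reflection $s$, let $\Gamma_s$ be the free group defined like $\Gamma$, using
linear forms modulo $\rho_s$.

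\begin{lem}\label{unique}
Let $u$ and $uk$ be two solutions of \eqref{eq}, in $\Gamma$ or in some $\Gamma_s$. If
$\bar vv=1$, then $k=1$. In every case $k^p=(\bar vv)^q$ for some integers $p\ne0$
and $q$.
\end{lem}

\begin{proof}
The two equations give $k=v^{-1}\bar kv$. Applying this twice shows that $k$ commutes
with $\bar vv$. If $\bar vv\ne1$, its centralizer in a free group is cyclic, and we are
done.

Suppose that $\bar vv=1$, and let $v=l_1\cdots l_j$ be a reduced word. Then
$\bar l_i=l_{j+1-i}^{-1}$ for all $i$. No letter satisfies $\bar l=l^{-1}$, so $j$ is
even and $v=a\bar a^{-1}$, where $a$ is the first half of the word. It follows that
$\bar a^{-1}k\bar a$ is fixed by the involution. The involution fixes no generator,
hence no nonempty reduced word. So $k=1$.
\end{proof}

In type $B$, let $u(w)\in\GG(\Z[t])$ be the image of the unique solution of \eqref{eq}.

In type $D$ we must first remove the ambiguity. Regard $x_n$ and $t_n$ as independent
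variables, and $v$ as $g(x_n)g(t_n)^{-1}$. We have $\bar vv=1$ when $x_n=\pm t_n$. Hence
 $$\eta=\frac{\log(\bar vv)}{2(x_n^2-t_n^2)}$$
is a primitive series whose coefficient of $Z_\gamma$ is a form of degree $|\gamma|-2$
in $x_n$ and $t_n$. The function $M_2$ is additive on $\GG$, and the coefficient of
$Z_2$ in $\eta$ is $1$. Define
 $$u^\natural=u\,\exp\big(-(M_2(u)+x_n^2)\,\eta\big).$$
Then $M_2(u^\natural)=-x_n^2$, and $u^\natural$ does not change when $u$ is multiplied
on the right by $\exp(\sigma\eta)$ for a scalar $\sigma$. The linear automorphism
$\xi\mapsto v^{-1}\bar\xi v$ fixes $\bar vv$, so it fixes $\eta$. Therefore
$u^\natural$ satisfies \eqref{eq} whenever $u$ does.

We put $u(w)=u^\natural$, where $u$ is the image of any solution in $\Gamma$. This is
well defined. Indeed, by Lemma~\ref{unique}, the images of two solutions differ by a
rational power of $\bar vv$, which has the form $\exp(\sigma\eta)$.

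\begin{lem}\label{phi}
The formula
 $$\varphi(F)(w)=F\big(x_1(w),\ldots,x_n(w);u(w)\big)$$
defines a homomorphism $P_n[t]\to\ZZ(W)$ of graded $\Bbbk[t]$-algebras. The induced map
$\varphi_0\colon P_n\to R(W)$ kills $\I_n^B$ in type $B$. In type $D$ it kills $\I_n^D$
and $M_2(X)+x_n^2$.
\end{lem}

\begin{proof}
Suppose that $w$ and $sw$ lie in $\NC$. Then $x_i(w)\equiv x_i(sw)$ modulo $\rho_s$, so
the equations of $w$ and $sw$ become the same equation in $\Gamma_s$. By
Lemma~\ref{unique}, applied in $\Gamma_s$, we get $u(w)\equiv u(sw)$ modulo $\rho_s$.
Thus $\varphi(F)$ is a class. The map $\varphi$ kills the coefficients of
$U-\omega\bar Uv$, and at $t=0$ these generate $\I_n^B$ or $\I_n^D$. In type $D$ it
kills $M_2(X)+x_n^2$ by construction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{It is Catalan in type $B$}

We show that the functionals separate the elements of $\F_n$ of degree at most $n$.

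\begin{lem}\label{sepB}
Let $K$ be a field, and let $0\ne F\in K\otimes(\F_n)_{[d]}$ with $d\le n$. Then some
functional of degree $d$ takes a nonzero value in $K$ on $\varphi(F)$.
\end{lem}

\begin{proof}
Let $r=(i,i+1)$. Then $cr$ is our Coxeter element of type $B_{n-1}$ on the letters other
than $i$. For $w\le cr$, the generator $[t_i]$ cancels from both $\omega(w)$ and
$\omega(wr)$, leaving the word of $w$ in type $B_{n-1}$. So $u(w)=u(wr)$, and this is
also the element attached to $w$ in type $B_{n-1}$. As in Lemma~\ref{A}, the operator
$\partial_r$ therefore preserves classes of the form $\varphi(\,\cdot\,)$, and acts as
$\pm T_i$ at $t=0$.

Let $x^\beta H(X)$ be the leading term of $F$, and let $m=n-|\beta|\ge1$. By
Lemma~\ref{T}(1), some $|\beta|$ of these operators take $\varphi(F)$ to a class
$\varphi(F')$ of type $B_m$, where $F'=\pm H(X)$ at $t=0$. Note that $\deg H\le m$. If
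$H$ is constant, we evaluate at $e$.

Otherwise, choose a composition $\alpha$ such that $F_\alpha$ occurs in $H$. Put
$i=\ell(\alpha)$, and apply $\partial_r$ for the $i$th special reflection $r$ of $B_m$.
Here $w(\rho_r)=\pm y_i$. By Lemma~\ref{exist}, the result is the class of a polynomial
$\Psi(y,t)$ with
 $$\Psi(y,0)=\pm\frac{H(y_1,\ldots,y_i)-H(y_1,\ldots,y_{i-1})}{y_i}.$$
This is $\pm T_iH(y_1,\ldots,y_i)$, computed in $m+1$ variables. We have
$T_\alpha=T_{\alpha'}T_i$, where $\alpha'=(\alpha_1,\ldots,\alpha_i-1)$ belongs to
$\C_m$. By Lemmas \ref{A}(2) and \ref{T}(3), the functional attached to $\alpha'$ gives
the coefficient of $F_\alpha$ in $H$, up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
There are $\binom{2n}{n}=|\NC|$ elements $\alpha\in\N^n$ with $|\alpha|\le n$. By Lemmas
\ref{G}(2), \ref{sepB} and \ref{count}, the corresponding $\varphi(G_\alpha)$ form a
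basis of $\ZZ(B_n)$, and their images form a basis of $R(B_n)$. In particular
$\varphi_0$ kills $P_n^{>n}$, as well as $\I_n^B$.

Modulo $\I_n^B$ we have $g(x_1)\cdots g(x_n)=U\bar U^{-1}$. So every quasi-symmetric
polynomial in $x_1,\ldots,x_n$ is congruent to an element of $\Qsym(X)$.
Lemma~\ref{G}(1) now gives $P_n=\F_n+\I_n^B$. Hence the same $G_\alpha$ span
$P_n/(\I_n^B+P_n^{>n})$, and $\varphi_0$ induces an isomorphism. Finally, the roots of
$B_n$ and $C_n$ are proportional, so the two types give the same ring over $\Q$.
\end{proof}

Over $\Q$ we can separate the polynomial part of this ring from the rest. The proof uses
the factorization of a character into odd and even parts, due to Aguiar, N.~Bergeron and
Sottile \cite{ABS}.

\begin{cor}\label{split}
Let $E$ be a polynomial ring over $\Q$ with $\frac1k\sum_{d|k}\mu(d)2^{k/d}$ generators
in each even degree $k\ge2$. Then $R(B_n)$ is the truncation to degrees at most $n$ of
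 $$\frac{\Q[x_1,\ldots,x_n]}
   {\big\langle F_\gamma(x_1,\ldots,x_n,-x_1,\ldots,-x_n):|\gamma|>0\big\rangle}
   \ \otimes\ E.$$
The image of Borel's map is the truncation of the first factor.
\end{cor}

\begin{proof}
Let $S$ be a $\Q$-algebra. Every $u\in\GG(S)$ is uniquely a product $u_-u_+$ with
$\bar u_-=u_-^{-1}$ and $\bar u_+=u_+$; explicitly, $u_-=(u\bar u^{-1})^{1/2}$. The first
equation in \eqref{rel} says that $u_-^2=g(x_1)\cdots g(x_n)$. It can be solved for
$u_-$ exactly when
 $$g(x_1)\cdots g(x_n)\,g(-x_1)\cdots g(-x_n)=1.$$
The solution is then unique, and $u_+$ is unrestricted. Now $\log u_+$ is an arbitrary
primitive series supported in even degrees. The primitive elements form a free Lie
algebra with one generator in each positive degree \cite{MR}. For $k\ge2$, its dimension
in degree $k$ is the stated number.
\end{proof}

For example, $R(B_2)$ is generated by $x_1$, $x_2$ and $M_2(X)$. Its relations are
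$x_1^2+x_2^2=0$ and the vanishing of everything of degree greater than $2$. Its Hilbert
series is $1+2q+3q^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{It is Catalan in type $D$}

We write $z=x_n$ and $\kappa=M_2(X)+z^2$. Let $\pi$ be the endomorphism of $P_n[t]$ that
fixes the $x_i$ and $t_i$ and sends $U$ to $U^\natural$. Let $\pi_0$ be its value at
$t=0$. Then $\pi_0$ preserves $\Qsym[z]$, and
\begin{equation}\label{pi}
 \pi_0F\equiv F \pmod\kappa .
\end{equation}
Our first lemma explains where the operators $\Theta_i$ come from.

\begin{lem}\label{theta}
We have $\I_n^D\subseteq\K_n$. If $F\in P_n$ is homogeneous of degree $d>0$, and all
functionals of degree $d$ vanish on $\varphi(F)$, then $\pi_0F\in\K_n$.
\end{lem}

\begin{proof}
Let $r=(i,\pm n)$ and $w\le cr$. The pair $(x_i,\pm x_n)$ equals $(y_i,-y_{i+1})$ at
$wr$ and $(-y_{i+1},y_i)$ at $w$. At both points, $x_j=y_j$ for $j<i$, and
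$x_j=-y_{j+1}$ for $i<j<n$.

Take a homogeneous $H\in P_n[t]$, with value $H_0$ at $t=0$. Evaluate $H$ at $wr$ and at
$w$, using the solutions of Lemma~\ref{exist} for the alphabet $X$. Subtract, and divide
by $y_i+y_{i+1}$, which is $w(\rho_r)$ up to sign. The result is a polynomial
$\Psi(y,t)$ that does not depend on $w$. By inspection, $\Psi(y,0)$ is $\Theta_iH_0$ if
$r=(i,n)$, and $\Theta_i\iota H_0$ if $r=(i,-n)$.

If $H_0\in\I_n^D$, we can choose $H$ in the ideal generated by the coefficients of
$U-\omega\bar Uv$. Then the class of $\Psi$ is zero, and $H_0\in\K_n$ by
Lemma~\ref{A}(2). If instead $H=\pi F$, then the class of $\Psi$ is
$\pm\partial_r\varphi(F)$. The second assertion now follows from Lemmas \ref{A}(2) and
\ref{T}(2).
\end{proof}

For $1\le j\le n-2$, let $T_j\colon P_n\to P_{n-1}$ act on $x_1,\ldots,x_{n-1}$, treating
$z$ and $X$ as constants.

\begin{lem}\label{comm}
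We have $T_j\K_n\subseteq\K_{n-1}$.
\end{lem}

\begin{proof}
If $F\in\K_n$ has degree $1$, the conditions $\Theta_iF=0$ say that all the $x_i$ have
the same coefficient. Then $T_jF=0$. In higher degrees, note that $T_j$ commutes with
$\iota$. By Lemma~\ref{T}(2), it is enough to prove that
 $$\Theta_iT_j=\begin{cases}
   T_j\Theta_{i+1}&\text{if }j<i,\\
   T_i\Theta_{i+1}-T_{i+1}\Theta_i&\text{if }j=i,\\
   -T_{j+1}\Theta_i&\text{if }j>i.\end{cases}$$
The first and third cases are immediate, since a zero may be deleted from the alphabet
$X$. For the second, put $p=y_i$ and $q=-y_{i+1}$, and display only the arguments
$(x_i,x_{i+1},z)$ of $F$. In every term below we have $X=(y_1,\ldots,y_i)$, and the
other arguments agree. The definitions give
\begin{align*}
 \Theta_iT_iF&=\frac{F(p,0,q)-F(0,p,q)}{p(p-q)}-\frac{F(q,0,p)-F(0,q,p)}{q(p-q)},\\
 T_i\Theta_{i+1}F&=\frac{F(p,q,0)-F(p,0,q)}{pq}-\frac{F(0,p,q)-F(0,q,p)}{p(p-q)},\\
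 T_{i+1}\Theta_iF&=\frac{F(p,q,0)-F(0,q,p)}{pq}-\frac{F(p,0,q)-F(q,0,p)}{q(p-q)}.
\end{align*}
The identity follows from $\frac1{q(p-q)}-\frac1{pq}=\frac1{p(p-q)}$.
\end{proof}

We next determine $\K_n\cap\Qsym[z]$ in low degrees. Let
 $$q_n=\sum_{j=0}^ne_j(X)\,h_{n-j}(X),\qquad\qquad E_n=\sum_{k=0}^n(-z)^kq_{n-k},$$
where $e_j$ and $h_j$ are the elementary and complete symmetric functions.

\begin{lem}\label{two}
The space $\K_n\cap\Qsym[z]$ is zero in degrees less than $n$. In degree $n$ it has the
basis $E_n,q_n$.
\end{lem}

\begin{proof}
In \eqref{rel}, substitute a variable $s$ for $Z_1$ and $0$ for the other $Z_k$. This
gives
 $$\prod_{i=1}^n(1+x_is)\equiv\sum_{m\ge0}q_ms^m \pmod{\I_n^D}.$$
Hence $q_n\equiv x_1\cdots x_n$, and dividing by $1+zs$ shows that $E_n\equiv0$. The
product $x_1\cdots x_n$ is killed by all $\Theta_i$ and $\Theta_i\iota$. By
Lemma~\ref{theta}, both $E_n$ and $q_n$ lie in $\K_n$. They are clearly independent.

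Let $H=\sum H_k(X)z^k$ be homogeneous of degree $d\le n$, with no term $z^n$. We claim
that if $\Theta_iH\in\J_n$ for all $i$, then $H$ does not involve $z$. We have
 $$\Theta_iH=-\sum_{k\ge1}H_k(y_1,\ldots,y_i)\,h_{k-1}(y_i,-y_{i+1}).$$
Suppose that the largest $k$ with $H_k\ne0$ is positive. If $H_k$ is constant, take
$i=1$ and $\beta=(0,k-1)$, which lies in $\C_n$ because $k<n$. Otherwise choose
$F_\alpha$ occurring in $H_k$, and take $i=\ell(\alpha)$ and
$\beta=(\alpha_1,\ldots,\alpha_i,k-1)$. This lies in $\C_n$ because
$|\beta|=d-1<n$ and the parts of $\alpha$ are positive. In both cases $T_{i+1}^{k-1}$
sends $\Theta_iH$ to $\pm H_k(y_1,\ldots,y_i)$. By Lemma~\ref{T}(3) we get
$T_\beta\Theta_iH\ne0$, which contradicts Lemma~\ref{T}(2). This proves the claim.

Now let $H\in\K_n\cap\Qsym[z]$ be homogeneous of degree at most $n$, and suppose that
the coefficients of $z^n$ and $M_n(X)$ in $H$ vanish. By the claim, $H\in\Qsym$. Then
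$\iota H=H(X,-z)$ has no term $z^n$, so by the claim it does not involve $z$ either. But
 $$M_{\gamma\,a}(X,-z)=M_{\gamma\,a}(X)+(-z)^aM_\gamma(X),$$
and $H$ has no constant term. So $H=0$. Thus an element of $\K_n\cap\Qsym[z]$ of degree
at most $n$ is determined by these two coefficients.
\end{proof}

Put $\F=\F_{n-1}[z]$. Its elements are sums $\sum x^\beta c_\beta$ with
$\beta\in\C_{n-1}$ and $c_\beta\in\Qsym[z]$. Modulo $\I_n^D$ we have
\begin{equation}\label{solve}
 g(x_1)\cdots g(x_{n-1})=U\,g(z)^{-1}\,\bar U^{-1},
\end{equation}
so Lemma~\ref{G}(1) gives $P_n=\F+\I_n^D$.

\begin{cor}\label{lead}
Let $F\in\F\cap\K_n$ be nonzero and homogeneous of degree $d\le n$, with leading term
$x^\beta c_\beta$. Then $d=n$, and $c_\beta$ is a linear combination of $E_m$ and $q_m$,
where $m=n-|\beta|$. Consequently $\dim(\F\cap\K_n)_{[n]}\le2C_{n-1}$, and $\K_n$ agrees
with $\I_n^D$ in degrees less than $n$.
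\end{cor}

\begin{proof}
By Lemmas \ref{T}(1) and \ref{comm}, the element $c_\beta=T_\beta F$ lies in
$\K_m\cap\Qsym[z]$, where $m\ge2$. Its degree is $m-(n-d)$, so Lemma~\ref{two} gives the
first assertion. There are $C_{n-1}$ choices of $\beta$, which gives the bound. The last
assertion holds because $\K_n=(\F\cap\K_n)+\I_n^D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\mathcal B$ be the proposed basis. Its cardinality is
 $$\binom{2n-1}{n}+\binom{2n-2}{n-1}-C_{n-1}=\Cat(D_n).$$
We verify the hypothesis of Lemma~\ref{count} for $\varphi(\mathcal B)$. It is clear in
degree $0$.

Let $F$ be a nonzero combination of elements of $\mathcal B$ of degree $d>0$, and
suppose that all functionals of degree $d$ vanish on $\varphi(F)$. Then
$\pi_0F\in\F\cap\K_n$ by Lemma~\ref{theta}. Let $x^\beta H$ be the leading term of $F$.
Since $H$ has degree at most $1$ in $z$, it is not divisible by $\kappa$. By \eqref{pi},
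the leading term of $\pi_0F$ is $x^\beta\pi_0H$. Corollary~\ref{lead} gives $d=n$ and
\begin{equation}\label{cong}
 H\equiv aE_m+bq_m \pmod\kappa,\qquad (a,b)\ne(0,0).
\end{equation}
By Lemma~\ref{G}(3), $H$ is a combination of elements $F_\gamma$ and $zF_\gamma$ in which
$\gamma$ has a part greater than $1$. Evaluate \eqref{cong} at $U=g(-1)^{-1}$ and
$z=\pm1$. This sends $M_\gamma$ to $(-1)^{|\gamma|-\ell(\gamma)}$, so it kills those
$F_\gamma$ and it kills $\kappa$. It sends $\sum q_js^j$ to $(1+s)/(1-s)$. We obtain
 $$a+2b=0,\qquad (2m+1)a+2b=0,$$
a contradiction. Hence $\varphi(\mathcal B)$ is a basis of $\ZZ(D_n)$, and
$\varphi_0(\mathcal B)$ is a basis of $R(D_n)$.

It remains to show that $\ker\varphi_0$ equals
$\mathfrak a=\K_n+\langle\kappa\rangle+P_n^{>n}$. Functionals are $\Q[t]$-linear, so
Lemma~\ref{theta} and \eqref{pi} give $\ker\varphi_0\subseteq\mathfrak a$. Equality holds
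in degrees greater than $n$ because $\mathcal B$ has no element there. It holds in
degrees less than $n$ by Corollary~\ref{lead} and Lemma~\ref{phi}. In degree $n$ we have
 $$(P_n/\mathfrak a)_{[n]}\cong\big(\F\big/(\F\cap\K_n+\kappa\F)\big)_{[n]}.$$
Now $\F/\kappa\F\cong\F_{n-1}\oplus z\F_{n-1}$. By Lemma~\ref{G}, its component of
degree $n$ has dimension $\dim R(D_n)_{[n]}+2C_{n-1}$. Corollary~\ref{lead} therefore
gives $\dim(P_n/\mathfrak a)_{[n]}\ge\dim R(D_n)_{[n]}$. This proves that
$\ker\varphi_0=\mathfrak a$, and also that $\dim(\F\cap\K_n)_{[n]}=2C_{n-1}$.

Finally we count the new relations. Let $\Sigma$ be the kernel in Lemma~\ref{G}(1), for
$m=n-1$. The ring $P_n/\I_n^D$ is obtained from the $\Qsym$-module
$\Q[x_1,\ldots,x_{n-1}]$ by the base change $\Qsym\to\Qsym[z]$ defined by \eqref{solve}.
So $(\F\cap\I_n^D)_{[n]}$ is the image of $\Sigma_{[n]}$, a space of dimension $C_{n-1}$.

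We check that $\Sigma_{[n]}$ maps injectively. Let $x^\beta H$ be the leading term of one
of its nonzero elements, and let $m=n-|\beta|=\deg H$. Applying $T_\beta$ to the
specialization shows that $H$ vanishes on $m-1$ variables. So $H$ is a multiple of
$e_m$, whose image is $E_m\ne0$. Hence $(\K_n/\I_n^D)_{[n]}$ has dimension
$2C_{n-1}-C_{n-1}=C_{n-1}$.
\end{proof}

\begin{rem}
For $n=2$ the new relation is $x_1x_2$. For $n=3$ the two new relations are $x_1x_2x_3$
and $x_3(x_1^2-x_2^2)$. The Hilbert series of $R(D_3)$ is $1+3q+5q^2+5q^3$, which is that
of $R_4$, as it must be since $D_3=A_3$. For $n=4$ it is $1+4q+9q^2+16q^3+20q^4$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{It is polynomial only in type $A$}

The obstruction to surjectivity already appears in rank two.

\begin{lem}\label{rank2}
Suppose that Borel's map is surjective. Let $W_0$ be a parabolic subgroup of rank two,
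not necessarily standard, with $m\ge3$ reflections. Then $m=3$, and $\NC$ contains a
nontrivial rotation of $W_0$.
\end{lem}

\begin{proof}
Regard $\Q[t]$ as the ring of polynomial functions on the reflection representation. By
the graded Nakayama lemma, every class has the form $f(w)(p)=\Phi(w^{-1}p,p)$ for some
polynomial $\Phi$. Choose a point $p$ whose stabilizer is $W_0$, and let $V$ be the plane
orthogonal to the fixed space of $W_0$.

All nontrivial rotations of $W_0$ have the same moved space, so at most one of them lies
in $\NC$. Put $j=2$ if there is one, and $j=1$ if there is none.

For a reflection $s\in W_0$, let $f_s$ be the class that vanishes away from $s$, and
whose value at $s$ is the product of the $\rho_{s'}$ with $s's\in\NC$. The factor
$\rho_{s'}$ vanishes at $p$ exactly when $s's\in W_0$. So $f_s(s)$ vanishes to order
exactly $j$ at $p$ on the plane $p+V$.

Let $\Phi_s$ represent $f_s$. Let $\Phi'_s$ be the homogeneous component of degree $j$ of
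$\Phi_s(p+\xi',p+\xi)$, for $(\xi',\xi)\in V\times V$. For $w\in W_0\cap\NC$, this form
vanishes on the plane $\xi'=w^{-1}\xi$ if and only if $w\ne s$. Hence the $m$ forms
$\Phi'_s$ are linearly independent on the union of these planes.

If $j=1$, they are linear forms vanishing on the diagonal, so $m\le2$, contrary to the
hypothesis. If $j=2$, they are quadrics vanishing on two complementary planes, those of
$e$ and of the rotation. Such quadrics form a space of dimension $4$. That space contains
$|\xi'|^2-|\xi|^2$, which vanishes on all the planes. So $m\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onlyA}]
Surjectivity in type $A$ is known \cite{QFl,BGST}. It also follows by applying Lemmas
\ref{T}(1), \ref{count} and \ref{A}(2) to the monomials $x^\beta$ with $\beta\in\C_n$.

Conversely, suppose that Borel's map is surjective. By Lemma~\ref{rank2}, $W$ is simply
laced. If it is not of type $A$, it has a parabolic subgroup of type $D_4$ with a Coxeter
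element $c'\le c$. We choose coordinates for this subgroup in which $c'$ is the Coxeter
element of Section 3.

Let $W_0$ be the subgroup permuting the signed letters $1,-2,3$. By Lemma~\ref{rank2},
one of its two nontrivial rotations lies below $c$. Comparing moved spaces, it also lies
below $c'$. It fixes the letter $4$, so $v=1$, and Lemma~\ref{exist} gives
$\omega=u\bar u^{-1}$. Hence $\omega\bar\omega=1$. But the words $\omega$ of the two
rotations are
 $$[-t_2][t_1]^{-1}[-t_3][t_2]^{-1}[t_1][t_3]^{-1}\quad\text{and}\quad
   [t_3][t_1]^{-1}[-t_1][t_2]^{-1}[-t_2][t_3]^{-1}.$$
In both cases $\omega\bar\omega$ is a reduced word of length $12$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
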